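\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title{\bf Mode locking for $C^r$-generic twist maps of ${\rm T^2}$:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addas-Zanata proved that, for an open and dense set of $C^r$ twist maps of
the torus, the vertical rotation interval has rational extremes and does not
change under $C^0$-small perturbations. The same holds among area-preserving
maps, where the interval is moreover non-degenerate. We give a short,
self-contained proof of this theorem, and of his characterization of the
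local maxima of the upper extreme by free curves. To each rational number we
attach a sequence of min-max thresholds. Any gap between two of them is an
interval of mode locking, and an explicit trigonometric shear opens such a
gap. No bifurcation theory is needed, and one argument serves for all
$r\geq1$, with or without preservation of area.
\end{abstract}

\section{Introduction and main results}

A torus homeomorphism homotopic to a Dehn twist has a vertical rotation
interval, which records the average speeds at which orbits climb the annulus
(see \cite{doeff}, and \cite{slij,AZ1} for twist maps such as the standard
map). One speaks of mode locking when this interval is unaffected by small
perturbations. For rotation sets in the identity class, mode locking is
$C^0$-generic \cite{passeggi,GK}. For twist maps, Addas-Zanata \cite{AZ}
showed that it is $C^r$-generic for every $r\geq1$. The purpose of this paper
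is to give a simpler proof of his result.

\medskip
\noindent{\bf Notations and definitions:}

\smallskip
1) We write $\A=(\R/\Z)\times\R$ for the annulus and $\pr_1,\pr_2$ for the
coordinate projections. Integers $k\neq0$ and $r\geq1$ are fixed throughout.

2) $\mathcal H$ is the set of homeomorphisms $f$ of $\R^2$ with
$f(z+(a,b))=f(z)+(a+kb,b)$ for all $a,b\in\Z$. Such an $f$ induces a
homeomorphism of ${\rm T^2}$ and a homeomorphism $\widehat f$ of $\A$. The
maps $\widehat f$ form the space $\Diff^0_k(\A)$.

3) A twist map is a $C^r$-diffeomorphism $f\in\mathcal H$ with
$k\,\partial_y(\pr_1\circ f)>0$. The corresponding annulus maps form the space
$\Diff^r_{{\rm tw},k}(\A)$, and those that preserve area form
$\Diff^r_{{\rm tw},k,{\rm Leb}}(\A)$. All spaces carry the uniform topology
indicated by the superscript. Nearby annulus maps are always given nearby
lifts.

4) The vertical rotation interval
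$\rho_V(\widehat f)=[\rho^-(f),\rho^+(f)]$ is the set of limits of sequences
$(\pr_2f^{n_i}(z_i)-\pr_2z_i)/n_i$ with $z_i\in\R^2$ and $n_i\to+\infty$.

5) For a smooth $1$-periodic function $\psi$, let $f_\psi$ be $f$ followed by
the shear $(x,y)\mapsto(x,y+\psi(x))$. In particular $f_t=f+(0,t)$ for a
constant $t$. If $f$ is a twist map, or preserves area, the same is true of
$f_\psi$.

6) A $\delta$-pseudo orbit of a map $F$ is a finite or infinite sequence
$(z_n)$ with ${\rm dist}(F(z_n),z_{n+1})<\delta$. An essential curve is a
non-contractible simple closed curve $\gamma\subset\A$. The lower and upper
components of its complement are $\gamma^-$ and $\gamma^+$.

\medskip
The statements below are due to Addas-Zanata. They are Theorems 1, 2 and 3
of \cite{AZ} and the equivalences in its Corollary 1. The first tells when the
upper extreme is unable to grow.

\begin{theorem}\label{max}
For a twist map $f$, the following are equivalent:
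\begin{enumerate}
\item[(a)] $\widehat f$ is a local maximum point of $\rho^+$ in
$\Diff^r_{{\rm tw},k}(\A)$;
\item[(b)] $\rho^+(f_t)=\rho^+(f)$ for some $t>0$;
\item[(c)] $\rho^+(f)$ is a rational number $p/q$, and
$\widehat f^q(\gamma)-(0,p)\subset\gamma^-$ for some essential curve $\gamma$;
\item[(d)] $\widehat f$ is a local maximum point of $\rho^+$ in
$\Diff^0_k(\A)$.
\end{enumerate}
In (c), any representation $p/q$ with $q\geq1$ may be used.
\end{theorem}

\begin{corollary}\label{cip}
Let $f$ be a twist map with $\rho^-(f)<\rho^+(f)=p/q$. Then (a) fails if and
only if every essential curve meets its image under $\widehat f^q-(0,p)$, if
and only if $\rho^+(f_t)>p/q$ for all $t>0$.
\end{corollary}

The main result comes in a general and in an area-preserving version.

\begin{theorem}\label{gen}
The maps near which $\rho_V$ is constant form an open and dense subset of
$\Diff^r_{{\rm tw},k}(\A)$. For every $\widehat f$ in this subset, $\rho^-(f)$
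and $\rho^+(f)$ are rational, and $\rho_V$ is constant on a neighborhood of
$\widehat f$ in $\Diff^0_k(\A)$.
\end{theorem}

\begin{theorem}\label{area}
Theorem \ref{gen} remains true with $\Diff^r_{{\rm tw},k,{\rm Leb}}(\A)$ in
place of $\Diff^r_{{\rm tw},k}(\A)$. In this case $\rho^-(f)<\rho^+(f)$ for
every $\widehat f$ in the open and dense subset.
\end{theorem}

The hard part is density. In \cite{AZ} the map is smoothed and placed in a
generic one-parameter family. The birth of periodic orbits is then described by
the bifurcation theorems of Brunovsk\'y and Meyer, and a deformation argument
adapted from \cite{AZLC} shows that the newborn orbits keep the interval from
growing. That proof also relies on Le Calvez's topological theory of twist
maps, on the continuity of $\rho_V$, on the realization of its interior
rationals by periodic orbits, and on the results of \cite{AZ1,AZ2} about its
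extremes. None of these is used here. Our only outside tools are Birkhoff's
ergodic theorem, the ergodic decomposition and, for the curve in Theorem
\ref{max}, elementary plane topology.

Several ingredients have earlier sources. We treat orbits as solutions of a
monotone recurrence relation and use supersolutions and their minima, following
Angenent \cite{angenent}. Lemmas \ref{compare} and \ref{sandwich} take over
the role of Le Calvez's ordering of twist maps \cite{LC} and of its
consequences in \cite{AZ1,AZ2}. Cutting loops out of pseudo orbits was used
for a similar purpose by Guih\'eneuf and Koropecki \cite{GK}. The free curve
comes from Conley's construction \cite{conley}, as it does in \cite{AZ}, and
the argument for $\rho^-<\rho^+$ is that of \cite{AZ}. Min-max thresholds are
familiar as depinning forces of Frenkel--Kontorova type chains (see
\cite{KM}), and perturbing by a function that vanishes on a minimizer is a
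common device in Aubry--Mather theory (see \cite{mane}). What appears to be new
is the density argument of Subsection \ref{dense}, which compares different
thresholds belonging to the same rational number. The applications to
attractor-repeller pairs in the last part of \cite{AZ} are not discussed.

\section{Basic tools}

Conjugation by $(x,y)\mapsto(-x,y)$ changes the sign of $k$ and keeps
$\rho_V$, so we assume that $k>0$. Conjugation by $z\mapsto-z$ keeps $k$ and
changes $\rho_V$ into $-\rho_V$, so each statement about $\rho^+$ has a
counterpart for $\rho^-$. Both conjugations respect the twist condition and
the preservation of area.

\subsection{The extremes of the rotation interval}

We say that a real sequence $\bx=(x_n)_{n\in\Z}$ has \emph{acceleration}
$\rho$ if
\[
\frac{x_{n+1}-x_n}{kn}\longrightarrow\rho\qquad\text{as }|n|\to\infty .
\]
In that case $x_n=k\rho n^2/2+o(n^2)$. For $h\in\mathcal H$ the function
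$\pr_1h(x,y)-x-ky$ is $\Z^2$-periodic. So every orbit or $\delta$-pseudo orbit
$(x_n,y_n)$ of $h$ satisfies
\begin{equation}\label{speed}
x_{n+1}-x_n=ky_n+O(1),
\end{equation}
with a bound depending only on $h$ and $\delta$. Its abscissae therefore have
acceleration $\rho$ exactly when $y_n/n\to\rho$. The next fact is standard
(compare \cite{MZ}).

\begin{lemma}\label{ergodic}
Let $h\in\mathcal H$ and $D_n=\max_z(\pr_2h^n(z)-\pr_2z)$. Then
$D_n/n\to\rho^+(h)$, and the abscissae of some orbit of $h$ have acceleration
$\rho^+(h)$.
\end{lemma}

\begin{proof}
By subadditivity $D_n/n$ converges, and the limit is $\rho^+(h)$ by
definition. View $\varphi=\pr_2\circ h-\pr_2$ as a function on ${\rm T^2}$. A
weak limit of the uniform measures on orbit segments realizing $D_n$ is an
invariant probability $\mu$ with $\int\varphi\,d\mu=\rho^+(h)$. No invariant
probability gives a larger integral, so by the ergodic decomposition we may
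take $\mu$ ergodic. Now apply Birkhoff's theorem in both directions of time.
\end{proof}

\subsection{The recurrence relation of a twist map}

Let $f$ be a twist map. Since $y\mapsto\pr_1f(x,y)$ is an increasing
diffeomorphism of $\R$, there are $C^1$ functions $g,g'$ with
\[
f(x,y)=(x',y')\iff y=g(x,x')\ \text{ and }\ y'=g'(x,x').
\]
Put $\beta=\partial_y(\pr_1\circ f)>0$. The map $f$ preserves orientation,
being at bounded distance from a linear map of determinant one. Hence
\[
\partial_{x'}g=1/\beta>0,\qquad \partial_xg'=-\det Df/\beta<0 .
\]
Adding $(a,a+kb)$ to $(x,x')$, with $a,b\in\Z$, adds $b$ to both $g$ and $g'$.
So these functions are Lipschitz and differ from $(x'-x)/k$ by a bounded
amount. For a sequence $\bx$, define
\[
\Delta_n(\bx)=g(x_n,x_{n+1})-g'(x_{n-1},x_n).
\]
This is the vertical jump needed at time $n$ in order to visit the abscissae
$\bx$ while iterating $f$. It has the following properties.

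\begin{enumerate}
\item[(P1)] $\Delta_n(\bx)$ is strictly increasing in $x_{n-1}$ and in
$x_{n+1}$. In particular, if $u_n=x_n$ and $u_{n\pm1}\leq x_{n\pm1}$, then
$\Delta_n(\bu)\leq\Delta_n(\bx)$.
\item[(P2)] $\Delta_n(\bx)=(x_{n+1}-2x_n+x_{n-1})/k+O(1)$, uniformly in $\bx$.
Adding a sequence $(a+kbn)_n$ with $a,b\in\Z$ to $\bx$ leaves every
$\Delta_n(\bx)$ unchanged.
\item[(P3)] The abscissae of an orbit of $f_t$ satisfy $\Delta_n=t$ for all
$n$. Those of a $\delta$-pseudo orbit of $f$ satisfy $|\Delta_n|\leq L\delta$,
where $L$ depends only on $f$.
\end{enumerate}

Only the last claim needs a comment. If $\ell$ is a Lipschitz constant for $g$
and $g'$, then along a $\delta$-pseudo orbit $(x_n,y_n)$ we have
$|g(x_n,x_{n+1})-y_n|\leq\ell\delta$ and
$|g'(x_{n-1},x_n)-y_n|\leq(\ell+1)\delta$. So $L=2\ell+1$ works.

\subsection{A comparison principle}

In this subsection $\Delta$ is that of the twist map $f$, while $h$ need not
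be a twist map.

\begin{lemma}\label{compare}
Let $h\in\mathcal H$ and $c\in\R$, and suppose that the abscissae of every
orbit of $h$ satisfy $\Delta_n>c$ for all $n$. If $\bx$ has acceleration
$\rho$ and $\Delta_n(\bx)\leq c$ for all $n$, then $\rho\leq\rho^+(h)$.
\end{lemma}

\begin{proof}
Fix $N\geq2$ and let $u_n=\pr_1h^n(x_0,y)$, so that $u_0=x_0$. Each $u_n$ is
continuous in $y$ and gains $kn$ when $y$ gains $1$. By the intermediate value
theorem we can choose $y$ with
\[
\max_{1\leq n\leq N}(u_n-x_n)=0 .
\]
If the maximum were attained at some $n<N$, then (P1) would give
$\Delta_n(\bu)\leq\Delta_n(\bx)\leq c$, contrary to the hypothesis. So
$u_N=x_N$. Since $u_1\leq x_1$ and $u_{N-1}\leq x_{N-1}$, (\ref{speed}) gives
\[
(x_N-x_{N-1})-(x_1-x_0)\leq(u_N-u_{N-1})-(u_1-u_0)\leq kD_{N-1}+O(1).
\]
Divide by $kN$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{sandwich}
The function $t\mapsto\rho^+(f_t)$ is non-decreasing. Given $\eta>0$, every
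$h\in\mathcal H$ sufficiently $C^0$-close to $f$ satisfies
$\rho^+(f_{-\eta})\leq\rho^+(h)\leq\rho^+(f_\eta)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{ergodic} and \ref{compare}, $\rho^+(h')\leq\rho^+(h'')$
whenever, for some $c$, we have $\Delta_n\leq c$ along all orbits of $h'$ and
$\Delta_n>c$ along all orbits of $h''$. Both claims now follow from (P3),
because the orbits of a map close enough to $f$ are $\delta$-pseudo orbits of
$f$ with $L\delta<\eta$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{max} and Corollary \ref{cip}}

It is clear that (d) implies (a), and (a) implies (b) by monotonicity.

\medskip
\noindent{\bf (b) implies (c).} Put $\rho=\rho^+(f)=\rho^+(f_t)$ and fix
$\delta>0$ with $L\delta<t$. Call a $\delta$-pseudo orbit $z_0,\dots,z_N$ of
$\widehat f$ a \emph{loop} if $N\geq1$ and $z_N=z_0+(0,b)$ with $b\in\Z$.
Extend a loop by $z_{n+N}=z_n+(0,b)$ and lift it to a $\delta$-pseudo orbit of
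$f$. The abscissae have acceleration $b/N$, so Lemma \ref{compare}, with
$h=f_t$ and $c=L\delta$, gives $b/N\leq\rho$.

By uniform continuity there is an integer $M\geq1$ such that rounding all
coordinates to multiples of $1/M$ turns every $\delta/2$-pseudo orbit into a
$\delta$-pseudo orbit. Let $\rho_*$ be the largest fraction with denominator at
most $M^2$ that does not exceed $\rho$. The grid has $M^2$ points on the torus.
So a pseudo orbit in the grid with at least $M^2$ steps contains a loop with
$N\leq M^2$, and for this loop $b\leq N\rho_*$. Cut it out, translate the later
points by $(0,-b)$, and repeat until fewer than $M^2$ steps remain. A single
step changes the height by a bounded amount. Hence there is $C$ such that
\begin{equation}\label{deviation}
\pr_2z_n-\pr_2z_0\leq n\rho_*+C
\end{equation}
for every $\delta/2$-pseudo orbit $z_0,\dots,z_n$ of $\widehat f$. Applied to
true orbits, this gives $\rho\leq\rho_*$. So $\rho=\rho_*$ is rational.

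Write $\rho=p/q$ and $F=\widehat f^q-(0,p)$. Let $U$ be the set of all points
of $\delta/2$-pseudo orbits of $F$ starting in $\{y\leq0\}$. If $(w_j)$ is such
a pseudo orbit, then the points $w_j+(0,jp)$, each followed by its first $q-1$
iterates, form a $\delta/2$-pseudo orbit of $\widehat f$. So $U$ is bounded
above, by (\ref{deviation}). Also, $U$ contains $\{y\leq0\}$ and the open
$\delta/2$-neighborhood of $F(U)$.

Tile $\A$ like a brick wall, by equal closed rectangles of diameter less than
$\delta/4$, and let $K$ be the union of the bricks that meet
$\overline{F(U)}$. Then $K$ is a surface with polygonal boundary, $K\subset U$,
and $F(K)\subset F(U)\subset{\rm int}\,K$. One component $K_0$ of $K$ contains
a neighborhood of the lower end. As $F$ fixes the ends,
$F(K_0)\subset{\rm int}\,K_0$. The boundary of $K_0$ separates the two ends and
consists of finitely many disjoint simple closed curves, so one of them,
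$\gamma$, is essential. The connected set ${\rm int}\,K_0$ misses $\gamma$ and
hence lies in $\gamma^-$. Therefore $F(\gamma)\subset\gamma^-$.

\medskip
\noindent{\bf (c) implies (d).} If $h\in\mathcal H$ is $C^0$-close to $f$, then
$H=\widehat h^q-(0,p)$ still maps $\gamma$ into $\gamma^-$. The connected set
$\gamma\cup\gamma^+$ misses $H(\gamma)$, so it lies in
$H(\gamma)^+=H(\gamma^+)$. Thus $H(\gamma^-)\subset\gamma^-$. Every point has
an integer vertical translate in $\gamma^-$, so all forward orbits of $H$ are
bounded above. By Lemma \ref{ergodic}, $\rho^+(h)\leq p/q$.

\medskip
For the corollary, note that an essential curve $\gamma$ disjoint from
$F(\gamma)$ is mapped into $\gamma^-$ or into $\gamma^+$. In the second case the
last argument, turned upside down, gives $\rho^-(f)\geq p/q$, which is
excluded. So the three conditions in the corollary are the negations of (a),
(c) and (b). \qed

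\subsection{Proof of Theorems \ref{gen} and \ref{area}}\label{dense}

{\it Sketch of the proof.} We define a threshold $\tau_{p,q}$ such that
$\rho^+(f_t)\leq p/q$ for $t$ below it and $\rho^+(f_t)\geq p/q$ for $t$ above
it. The pairs $(mp,mq)$ all give the same fraction, so $\rho^+(f_t)=p/q$
between any two of the numbers $\tau_{mp,mq}$. It then suffices to make two of
them different. Each threshold is realized by a periodic orbit, and we push the
map down everywhere except on the finitely many verticals through one of these
orbits.

\medskip
We turn to the details. Let $p$ and $q\geq2$ be integers, not necessarily
coprime. Define a bijection $\sigma$ of the space of sequences by
\[
(\sigma\bx)_n=x_{n+q}-kpn-1 .
\]
By (P2), $\Delta_n(\sigma\bx)=\Delta_{n+q}(\bx)$. The set $X_{p,q}$ of fixed
points of $\sigma$ consists of the sequences
\begin{equation}\label{form}
x_n=\frac{kp}{2q}\,n^2+\Bigl(\frac1q-\frac{kp}2\Bigr)n+w_n,
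\qquad w_{n+q}=w_n .
\end{equation}
These have acceleration $p/q$, and $\Delta_n(\bx)$ is $q$-periodic in $n$. Set
\[
\tau_{p,q}(f)=\inf_{\bx\in X_{p,q}}\ \max_n\ \Delta_n(\bx).
\]

\begin{lemma}\label{minimizer}
The infimum $\tau=\tau_{p,q}(f)$ is attained, and every minimizer satisfies
$\Delta_n(\bx)=\tau$ for all $n$.
\end{lemma}

\begin{proof}
Along a minimizing sequence, (P2) bounds the second differences of $w$ from
above. They add up to zero over a period, so they are bounded. The first
differences also add up to zero, so they are bounded too. After adding an
integer we have $w_0\in[0,1]$, and compactness gives a minimizer.

Suppose that $\Delta_n(\bx)$ is not constant for some minimizer. Then
$\Delta_i(\bx)<\tau=\Delta_{i+1}(\bx)$ for some $i$. Lower all the $x_n$ with
$n\equiv i\pmod q$ by the same amount, small enough to keep $\Delta_i<\tau$.
By (P1), $\Delta_{i+1}$ strictly decreases and no $\Delta_n$ with
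$n\not\equiv i$ increases. So fewer residues satisfy $\Delta_n=\tau$.
Repeating this, we reach $\max_n\Delta_n<\tau$, which is absurd.
\end{proof}

\begin{lemma}\label{threshold}
If $t>\tau_{p,q}(f)$, then $\rho^+(f_t)\geq p/q$. If $t<\tau_{p,q}(f)$, then
$\rho^+(f_t)\leq p/q$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{compare}, applied to $f_t$ and a minimizer. For
the second, suppose that $\rho=\rho^+(f_t)>p/q$. Lemma \ref{ergodic} and (P3)
give a sequence $\bu$ of acceleration $\rho$ with $\Delta_n(\bu)=t$ for all
$n$. For fixed $n$ and $j\in\Z$,
\[
(\sigma^j\bu)_n=u_{n+jq}-kp\Bigl(jn+q\,\frac{j(j-1)}2\Bigr)-j
=\frac{kq^2}2\Bigl(\rho-\frac pq\Bigr)j^2+o(j^2),
\]
which tends to $+\infty$ as $|j|\to\infty$. We may therefore define
\[
x_n=\min_{j\in\Z}\,(\sigma^j\bu)_n .
\]
Since $\sigma$ commutes with pointwise minima, $\bx\in X_{p,q}$. Given $n$,
choose $j$ attaining the minimum. Then (P1) yields
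$\Delta_n(\bx)\leq\Delta_n(\sigma^j\bu)=t$. Hence $\tau_{p,q}(f)\leq t$.
\end{proof}

Passing from $f$ to $f_\psi$ keeps $g$ and adds $\psi(x')$ to $g'(x,x')$. So it
replaces $\Delta_n(\bx)$ by
\begin{equation}\label{shear}
\Delta_n(\bx)-\psi(x_n).
\end{equation}
In particular, each threshold moves by at most $\max|\psi|$.

\begin{lemma}\label{split}
Given $f$, $p$ and $q\geq2$, there is a trigonometric polynomial $\psi$ such
that, for every $\varepsilon>0$, the numbers
$\tau_{mp,mq}(f_{\varepsilon\psi})$, $m\geq1$, are not all equal.
\end{lemma}

\begin{proof}
We may assume that all the $\tau_{mp,mq}(f)$ have the same value $\tau$, since
otherwise $\psi=0$ works. Take a minimizer $\bv\in X_{p,q}$ for $f$ and put
\[
\psi(x)=-\prod_{i=1}^q\sin^2\bigl(\pi(x-v_i)\bigr)\leq0 .
\]
The zero set $E=\{v_1,\dots,v_q\}+\Z$ of $\psi$ contains every $v_n$. So
(\ref{shear}) gives $\tau_{p,q}(f_{\varepsilon\psi})=\tau$.

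Suppose that $\tau_{mp,mq}(f_{\varepsilon\psi})=\tau$ for all $m$, and let
$\bx^m\in X_{mp,mq}$ be a minimizer for $f_{\varepsilon\psi}$. Then
\[
\Delta_n(\bx^m)\leq\tau+\varepsilon\psi(x^m_n)\leq\tau\qquad\text{for all }n.
\]
Thus $\bx^m$ is also a minimizer for $f$, and by Lemma \ref{minimizer} both
inequalities are equalities. That is, $\Delta_n(\bx^m)=\tau$ and $x^m_n\in E$
for all $n$.

The set $E\times E$ is finite modulo the vectors $(a,a+kb)$, $a,b\in\Z$. So
there are $l\neq m$ and $a,b\in\Z$ such that
\begin{equation}\label{same}
x^l_n=x^m_n+a+kbn
\end{equation}
for $n=0,1$. By (P2) both sides solve the recurrence $\Delta_n=\tau$, and by
(P1) a solution is determined by two consecutive terms. Hence (\ref{same})
holds for all $n$. Comparing the linear terms in (\ref{form}), we get
\[
\frac1{lq}-\frac1{mq}\in\frac12\,\Z .
\]
This is impossible, because $1/(lq)$ and $1/(mq)$ are distinct points of
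$(0,1/2]$.
\end{proof}

We can now prove both theorems. Let $\mathcal D$ be either
$\Diff^r_{{\rm tw},k}(\A)$ or $\Diff^r_{{\rm tw},k,{\rm Leb}}(\A)$. Let
$O^\pm\subset\mathcal D$ be the open set of maps near which
$\rho^\pm|_{\mathcal D}$ is constant. The set in the theorems is
$O^+\cap O^-$.

\medskip
\noindent{\bf Step 1.} {\it If $t\mapsto\rho^+(f_t)$ is constant near $0$, then
$\rho^+(f)$ is rational and $\rho^+$ is constant near $\widehat f$ in
$\Diff^0_k(\A)$. This applies to every $\widehat f\in O^+$.}

The two conclusions follow from Theorem \ref{max} and Lemma \ref{sandwich}.
They apply to $O^+$ because vertical translations preserve $\mathcal D$.

\medskip
\noindent{\bf Step 2.} {\it $O^+$ is dense in $\mathcal D$.}

Let $\widehat f\in\mathcal D$ and $\eta>0$. If
$\rho^+(f_{-\eta})=\rho^+(f_\eta)$, then $\widehat f\in O^+$ by Lemma
\ref{sandwich}. Otherwise choose $p$ and $q\geq2$ with
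$\rho^+(f_{-\eta})<p/q<\rho^+(f_\eta)$. By Lemma \ref{threshold}, all the
$\tau_{mp,mq}(f)$ lie in $[-\eta,\eta]$. Take $\psi$ from Lemma \ref{split},
then $\varepsilon>0$ with $\|\varepsilon\psi\|_{C^r}\leq\eta$, and let
$h=f_{\varepsilon\psi}$. Two of the numbers $\tau_{mp,mq}(h)$ bound a non-empty
open interval $I\subset[-2\eta,2\eta]$. By Lemma \ref{threshold},
$\rho^+(h_t)=p/q$ for all $t\in I$. For such $t$, Step 1 shows that
$h_t=f_{\varepsilon\psi+t}$ induces an element of $O^+$. Since
$\|\varepsilon\psi+t\|_{C^r}\leq3\eta$ and $\eta$ is arbitrary, $\widehat f$
is in the closure of $O^+$.

\medskip
By symmetry, Steps 1 and 2 also hold for $\rho^-$ and $O^-$. So $O^+\cap O^-$
is open and dense, and its elements have the properties stated in Theorem
\ref{gen}. One assertion of Theorem \ref{area} remains.

\medskip
\noindent{\bf Step 3.} {\it If $\widehat f\in O^+\cap O^-$ preserves area, then
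$\rho^-(f)<\rho^+(f)$.}

Let $\alpha$ be the mean of $\pr_2\circ f-\pr_2$ over ${\rm T^2}$. As $f_t$
preserves area, the mean of $(\pr_2\circ f_t^n-\pr_2)/n$ is $\alpha+t$ for
every $n\geq1$. So $\alpha+t\in\rho_V(\widehat{f_t})=\rho_V(\widehat f)$ for all
small $|t|$. \qed

\medskip
\noindent{\bf Remark:} The only perturbations used are $f\mapsto f_\psi$, with
$\psi$ a trigonometric polynomial that can be taken small in any prescribed
norm. So density also holds among $C^\infty$ twist maps, and within the family
$(x,y)\mapsto(x+y,\,y+V(x+y))$, with $V$ periodic and smooth or real analytic.
As in \cite{AZ}, the perturbations may change the mean $\alpha$, so nothing is
claimed about density among exact maps.

\end{document}
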